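\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nklt}{Nklt}

\begin{document}

\title[Large anticanonical Seshadri constants]{Large anticanonical Seshadri constants: below $n-1$, and in characteristic two}
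\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a normal complex projective variety of dimension $n$ whose anticanonical moving Seshadri constant is at least $n-1-\frac1{3\sqrt n}$ is either birational to the product of a curve with $\bP^{n-1}$, or rationally connected of bounded anticanonical volume. Thus birational boundedness, which fails in general below $n-1$, persists there for rationally connected varieties. We also bound the Seshadri constant sharply in terms of the dimension of the rational quotient, and show that near the bound the quotient map is birationally a trivial projective bundle. Finally, we complete the classification of Fano varieties of dimension $n\ge3$ with Seshadri constant $n$ by settling the case of characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

Seshadri constants \cite{Dem} record how many jets the multiples of an ample divisor separate at a point. The same count makes sense without ampleness.

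\begin{defn}
Let $L$ be a $\bQ$-divisor on a normal projective variety. Its \emph{moving Seshadri constant} $\epsilon_m(L)$ is the supremum of the ratios $s/l$ such that $|lL|$ separates $s$-jets at a general point.
\end{defn}

For ample $L$ this is the value at a very general point of the usual Seshadri constant $\epsilon(L,x)$. The latter is the largest $t$ for which $\sigma^*L-tE$ is nef, where $\sigma$ is the blow-up of $x$ and $E$ is its exceptional divisor. We call a normal projective variety $X$ \emph{Fano} if $-K_X$ is $\bQ$-Cartier and ample, with no further condition on its singularities. Extending work of Bauer--Szemberg \cite{BS} and Liu--Zhuang \cite{LZ}, Zhuang proved the following.

\begin{thm}[\cite{Z1}]\label{thm:known}
Let $X$ be a complex Fano variety of dimension $n$, let $\epsilon=\epsilon_m(-K_X)$ and let $\delta>0$.
\begin{enumerate}
\item If $\epsilon>n$, then $X\cong\bP^n$.
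\item If $\epsilon>n-1+\delta$, then $X$ is rationally connected and $\vol(-K_X)$ is bounded in terms of $n$ and $\delta$.
\item The varieties with $\epsilon\ge n-1$ are birationally bounded.
\end{enumerate}
\end{thm}

These results stop at $n-1$ for a reason. Cones over curves of any genus have Seshadri constants arbitrarily close to $n-1$ and arbitrarily large volume (Example \ref{ex:cones}). Our first theorem says that, in an interval below $n-1$, these cones are birationally the only obstruction.

\begin{thm}\label{thm:main}
For each $n\ge2$ there is a constant $M(n)$ with the following property. Let $X$ be a normal complex projective variety of dimension $n$ with
\[\epsilon_m(-K_X)\ge n-1-\frac1{3\sqrt n}.\]
Then either $X$ is birational to $C\times\bP^{n-1}$ for a curve $C$, or $X$ is rationally connected and $\vol(-K_X)\le M(n)$.
\end{thm}

\begin{cor}\label{cor:bdd}
The rationally connected varieties satisfying the hypothesis of Theorem \ref{thm:main} are birationally bounded.
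\end{cor}

There is a similar picture near every positive integer smaller than $n$. By the \emph{rational quotient} of $X$ we mean the base of the maximal rationally connected fibration of a resolution.

\begin{thm}\label{thm:mrc}
Let $X$ be a normal complex projective variety with $-K_X$ big. Suppose that its rational quotient $Z$ is not a point, and put $r=\dim X-\dim Z$. Then $\epsilon_m(-K_X)\le r$. If $\epsilon_m(-K_X)>r-\frac1{3\sqrt r}$, then $X$ is birational over $Z$ to $Z\times\bP^r$.
\end{thm}

The bound $r$ is attained in all dimensions. Both theorems rest on a rationality criterion that does not require an algebraically closed ground field.

\begin{thm}\label{thm:log}
Let $K$ be a finitely generated extension of $\bC$, and let $V$ be a geometrically integral normal projective variety of dimension $r\ge1$ over $K$. Suppose that there is a nonzero effective Weil divisor $S$ on $V$ with
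\[\epsilon_m(-K_V-S)>r-\frac1{3\sqrt r}.\]
Then $V$ is rational over $K$.
\end{thm}

We do not claim that the error term is optimal. One would like to replace $\frac1{3\sqrt r}$ by $1$, and to prove Corollary \ref{cor:bdd} for $\epsilon_m(-K_X)>n-2$. Our method falls short of this, and it is confined to characteristic zero.

Our last result concerns positive characteristic. Fano varieties with $\epsilon(-K_X,x)=n$ are classified in \cite[Theorems 1.5 and 1.6]{Z2}, except when the characteristic is two and $((-K_X)^n)=n^n$. We settle this case for $n\ge3$, by an argument valid in every characteristic.

\begin{thm}\label{thm:two}
Let $X$ be a Fano variety of dimension $n\ge3$ over an algebraically closed field $k$. Then $((-K_X)^n)=n^n$ and $\epsilon(-K_X,x)=n$ for some smooth point $x$ if and only if $X$ is one of the following:
\begin{enumerate}
\item a normal quartic in $\bP(1^n,2,2)$ whose equation defines a smooth projective conic when the variables of weight one are given general values;
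\item a quotient $Q/G$, where $Q\subseteq\bP^{n+1}$ is a normal quadric, $G$ is one of the group schemes $\bZ/2$, $\mu_2$, $\alpha_2$ (the last only in characteristic two) acting linearly and freely in codimension one, and the line spanned by a general orbit is not contained in $Q$.
\end{enumerate}
\end{thm}

For every $n\ge4$, some of these varieties are not Cohen--Macaulay in characteristic two (Example \ref{ex:wild}). So the global $F$-regularity statement of \cite[Theorem 1.3(2)]{Z2}, on which the earlier classification depends, is false there.

Here are the ideas of the proofs. For Theorem \ref{thm:log}, a minimal model program makes $S$ proportional to $-K_V$. Small multiples of $S$ then provide local coordinates $f_1,\dots,f_r$ with small poles. Any other function with moderate poles must equal one of its Taylor polynomials in the $f_i$, since the remainder would otherwise violate the connectedness theorem. Such functions separate the fibers of $(f_1,\dots,f_r)$, so this map is birational. The device of contradicting connectedness with an isolated non-klt point is taken from \cite[\S4]{Z1}. Theorems \ref{thm:main} and \ref{thm:mrc} follow once a suitable divisor $S$ is found on a generic fiber.

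For Theorem \ref{thm:two} we use the conic fibration on the blow-up of $X$, as in \cite{LZ,Z2}. We study it only in codimension one, where no vanishing theorem is needed. The first infinitesimal neighbourhood of the exceptional divisor then determines the ambient projective bundle.

Section \ref{sec:prelim} contains the standard tools. Section \ref{sec:below} proves the results over $\bC$, and Section \ref{sec:two}, which is independent of it, proves Theorem \ref{thm:two}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

In a \emph{pair} $(X,\Delta)$, the variety $X$ is normal, the $\bQ$-divisor $\Delta$ is effective, and $K_X+\Delta$ is $\bQ$-Cartier. We write $\cJ(\Delta)$ for the multiplier ideal. An open subset is \emph{big} if its complement has codimension at least two.

Until Section \ref{sec:two} the ground field is $\bC$, or a finitely generated extension $K$ of $\bC$ when we say so. Over $K$, Seshadri constants are computed after base change to $\overline K\cong\bC$. The results of \cite{BCHM} are available over $K$: spread out, run the relative program, and take the generic fiber.

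\subsection{Moving Seshadri constants}

We refer to \cite[\S3]{Z1} for the basic properties. The number $\epsilon_m(L)$ is positive exactly when $L$ is big. It does not decrease when one adds an effective divisor, pushes forward by a birational contraction, or restricts to a generic fiber.

Suppose that $|lL|$ separates $s$-jets at a smooth point $x$, with $s\ge1$. The sections vanishing to order $s$ at $x$ have no other common zero near $x$. Taking a general member of a high power of this system and rescaling it gives the following.

\begin{lem}\label{lem:isolated}
In this situation, let $\Gamma$ be an effective $\bQ$-divisor that is klt on a punctured neighbourhood of $x$, and let $\mu>0$ be rational. There is an effective $D\sim_\bQ\frac{\mu l}{s}L$ with $\mult_xD=\mu$ such that $\Gamma+D$ is klt on a punctured neighbourhood of $x$.\qed
\end{lem}

We use two standard consequences of Kawamata--Viehweg vanishing; see \cite[17.4]{K+} and \cite[\S9.4]{Laz}.

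\begin{lem}\label{lem:nadel}
Let $(X,\Delta)$ be a projective pair.
\begin{enumerate}
\item If $-(K_X+\Delta)$ is ample, then $\Nklt(X,\Delta)$ is connected.
\item Let $D$ be a $\bQ$-Cartier Weil divisor with $D-K_X-\Delta$ ample. Let $x_1,\dots,x_a$ be smooth points of $X$ that are isolated in $\Nklt(X,\Delta)$. Then $H^0(X,D)$ surjects onto $\bigoplus_i\cO_X(D)\otimes\cO_{X,x_i}/\cJ(\Delta)_{x_i}$.
\end{enumerate}
\end{lem}

\subsection{A birational model}

The next lemma is a variant of the usual construction of dlt modifications.

\begin{lem}\label{lem:model}
Let $X$ be a normal projective variety over $K$. Let $N\ge0$ be a $\bQ$-divisor, $\cM_i$ linear systems of Weil divisors, and $a_i\in(0,1)$ rational numbers, such that $K_X+N+\sum a_i\cM_i\sim_\bQ0$. Then there is a projective birational morphism $X_1\to X$, with $X_1$ $\bQ$-factorial, and a relation
\[K_{X_1}+T+B+\sum a_iM_i\sim_\bQ0\]
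with the following properties:
\begin{enumerate}
\item $M_i$ is a general member of the transform of the mobile part of $\cM_i$;
\item $B\ge0$ and $(X_1,B+\sum a_iM_i)$ is klt;
\item every component of $T$ has coefficient at least one, and $T\ne0$ if $\lfloor N\rfloor\ne0$.
\end{enumerate}
If $\cM_0$ defines a generically finite map, then moreover $B+a_0M_0\sim_\bQ B'+A$ with $A$ ample and $(X_1,B')$ klt.
\end{lem}

\begin{proof}
Take a log resolution $W\to X$ of $N$ and the $\cM_i$, and choose the $M_i$ general on $W$. The crepant pullback of the given relation has the form
\[K_W+T+B-P+\sum a_iM_i\sim_\bQ0.\]
Here $T,B,P$ are effective without common components, $P$ is exceptional, the coefficients of $T$ are at least one, and $(W,B+\sum a_iM_i)$ is klt. Let $X_1$ be a minimal model of this pair over $X$ \cite[Theorem 1.2]{BCHM}. On $X_1$ the divisor $P-T$ is nef over $X$, so $T-P\ge0$ by the negativity lemma. Hence $P$ has been contracted, and (1)--(3) follow.

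In the last assertion $M_0$ is big. Replace a small multiple of it by the sum of an ample and an effective divisor.
\end{proof}

\section{Seshadri constants below $n-1$}\label{sec:below}

\subsection{The rationality criterion}

A boundary divisor limits multiplicities at a general point.

\begin{lem}\label{lem:mult}
Let $V$ be a normal complex projective variety of dimension $r$, and let $S\ne0$ be an effective Weil divisor such that $L=-K_V-S$ is big. Write $\epsilon_m(L)=r-\theta$. Then $\theta\ge0$. Moreover, if $x$ is very general and $G\sim_\bQ cL$ is effective, then
\[(1-\theta)\mult_xG\le c(r-\theta).\]
\end{lem}

\begin{proof}
Write $L\sim_\bQ A+B$ with $A$ ample and $B\ge0$. We may assume $x\notin\Supp(S+B)$. Suppose first that $\mu=\mult_xG<1$, so that $G$ is klt near $x$. We claim that
\begin{equation}\label{eq:cost}
c+\frac{r-\mu}{r-\theta}\ge1.
\end{equation}
Otherwise Lemma \ref{lem:isolated} gives $D\sim_\bQ c'L$ with $c+c'<1$ such that $G+D$ has multiplicity $r$ at $x$ and is klt on a punctured neighbourhood. Put $\Delta=S+G+D+(1-c-c')B$. Then $-(K_V+\Delta)$ is ample, while $\Nklt(V,\Delta)$ contains $S$ and has $x$ as an isolated point. This contradicts Lemma \ref{lem:nadel}(1).

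Inequality \eqref{eq:cost} reads $c(r-\theta)\ge\mu-\theta$. Taking $G=0$ gives $\theta\ge0$. For the second assertion, rescale $G$ so that $\mu$ tends to $1$ from below.
\end{proof}

\begin{lem}\label{lem:reduce}
It suffices to prove Theorem \ref{thm:log} when $V$ is $\bQ$-factorial and klt of Picard number one, and $S$ is a prime divisor.
\end{lem}

\begin{proof}
Choose $l\ge2$ and $s$ with $s/l>r-\frac1{3\sqrt r}$ such that $\cM_0=|l(-K_V-S)|$ separates $s$-jets at a general point. Apply Lemma \ref{lem:model} with $N=S$ and $a_0=1/l$. On the resulting model $V_1$, the klt divisor
\[K_{V_1}+B+a_0M_0\sim_\bQ-T\]
is not pseudoeffective, because $T\ne0$. By \cite[Corollary 1.3.3]{BCHM}, a minimal model program ends with a Mori fiber space $V_2\to Z$ on which the transform of $T$ is relatively ample. Let $S_2$ be a relatively ample component of this transform. Since its coefficient is at least one, $\epsilon_m(-K_{V_2}-S_2)\ge s/l>r-1$.

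By Lemma \ref{lem:mult}, applied to the geometric generic fiber, this fiber has dimension greater than $r-1$. So $Z$ is a point, and we may replace $(V,S)$ by $(V_2,S_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
We work in the situation of Lemma \ref{lem:reduce}. The divisors $L=-K_V-S$ and $S$ are ample and proportional, and numerical and $\bQ$-linear equivalence agree on the klt Fano variety $V$. Write $\epsilon_m(L)=r-\theta$, so that $0\le\theta<\frac1{3\sqrt r}$. Put $H=L/(r-\theta)$, and define $e>0$ by $S\equiv eH$. For real $s\ge0$ let
\[R_s=H^0(V,\lfloor s/e\rfloor S),\]
viewed as a space of rational functions. These spaces increase with $s$, are defined over $K$, and satisfy $R_sR_t\subseteq R_{s+t}$. We now extend scalars to $\overline K$ and fix a very general point $x$. By Lemma \ref{lem:mult},
\begin{equation}\label{eq:order}
(1-\theta)\mult_xy\le s\qquad\text{for every nonzero }y\in R_s.
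\end{equation}
On the other hand,
\begin{equation}\label{eq:adjoint}
\lfloor s/e\rfloor S-K_V=(\lfloor s/e\rfloor+1)S+L\equiv(s+r-\theta+\eta_s)H
\end{equation}
for some $\eta_s>0$.

\medskip
\emph{Step 1} (Coordinates). By Lemma \ref{lem:isolated}, there are divisors $\Gamma\equiv cH$, with $c$ arbitrarily close to $r+1$, that have multiplicity $r+1$ at $x$ and are klt on a punctured neighbourhood. Their multiplier ideals lie in $\mathfrak m_x^2$. By \eqref{eq:adjoint} and Lemma \ref{lem:nadel}(2), the space $R_{1+\theta}$ separates $1$-jets at $x$. It therefore contains functions $f_1,\dots,f_r$, defined over $K$, with independent differentials. The map
\[\phi=(f_1,\dots,f_r):V\dashrightarrow\bA^r\]
is generically finite, and it remains to show that its degree is one.

Suppose not. After choosing $x$ again, there is a point $x'\ne x$ with $\phi(x')=\phi(x)$ such that both points lie outside $S$ and $\phi$ is \'etale at both.

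\medskip
\emph{Step 2} (Separating $x$ from $x'$). Let $F$ be a general form of degree $2r$ in $r$ variables, and put
\[\Gamma=\tfrac12\operatorname{div}F\bigl(f_1-f_1(x),\dots,f_r-f_r(x)\bigr)+r\lfloor(1+\theta)/e\rfloor S.\]
This divisor is effective, it has isolated non-klt points at $x$ and $x'$, and $\Gamma\equiv cH$ with $c\le r(1+\theta)$. By \eqref{eq:adjoint} and Lemma \ref{lem:nadel}(2), there is a function
\[y\in R_{(r+1)\theta}\qquad\text{with}\qquad y(x)\ne y(x').\]

\medskip
\emph{Step 3} (Taylor expansion). Let $j=\lfloor\sqrt r\rfloor$. Then $\theta<\frac1{2j+1}$ and
\[r+1-j\le j^2+j+1\le j(2j+1).\]
These two inequalities give
\begin{equation}\label{eq:numerics}
(r+1)\theta\le j(1+\theta)<(j+1)(1-\theta).
\end{equation}
Let $P$ be the Taylor polynomial of degree $j$ of $y$ at $x$ in the coordinates $f_i$. The function $y-P(f_1,\dots,f_r)$ vanishes to order at least $j+1$ at $x$. It lies in $R_{j(1+\theta)}$ by the first inequality of \eqref{eq:numerics}. By \eqref{eq:order} and the second inequality, it is zero. Thus $y$ is a polynomial in the $f_i$, which contradicts $y(x)\ne y(x')$.
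\end{proof}

\subsection{The rational quotient}

We recall two facts. First, the fibers of a resolution of a klt variety are rationally chain connected \cite{HM}. Hence the map from a projective klt variety to its rational quotient restricts to a proper morphism between dense open subsets. Second, suppose that $(X,\Delta)$ is a pair with $-(K_X+\Delta)$ ample and that $X$ is not rationally connected. Then a general point of $X$ lies on a rational curve meeting $\Nklt(X,\Delta)$; see \cite{Zha,HM} and, for this formulation, \cite{BP}.

\begin{proof}[Proof of Theorem \ref{thm:mrc}]
Suppose that $|-lK_X|$ separates $s$-jets at a general point, with $l\ge2$ and $s\ge1$. Apply Lemma \ref{lem:model} to this system with $N=0$ and $a_0=1/l$. The divisor $-(K_{X_1}+T+B')$ is ample, and the non-klt locus of $(X_1,T+B')$ is $\Supp T$. Rational curves through a very general point lie in the fibers of $X_1\dashrightarrow Z$. By the two facts above, $T$ meets the generic fiber $V$, which is normal and projective over $\bC(Z)$.

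Let $S$ be a component of $T|_V$. Then
\[-K_V-S\sim_\bQ(T|_V-S)+B|_V+a_0M_0|_V,\]
so $\epsilon_m(-K_V-S)\ge s/l$. The ratio $s/l$ can be taken arbitrarily close to $\epsilon_m(-K_X)$. Lemma \ref{lem:mult} now gives the upper bound, and Theorem \ref{thm:log} gives the second assertion.
\end{proof}

\begin{expl}\label{ex:cones}
Let $X$ be the cone with vertex $\bP^{r-1}$ over a smooth projectively normal variety $Z$, and let $H$ be the hyperplane class. Then $\epsilon_m(H)=1$. If $Z$ is an abelian variety, then $-K_X\sim rH$, so the bound of Theorem \ref{thm:mrc} is attained. If $Z$ is a pluricanonical curve of genus $g\ge2$ and large degree $d$, then $-K_X\sim_\bQ(n-1-\frac{2g-2}d)H$ and $(H^n)=d$. So rational connectedness cannot be dropped from Corollary \ref{cor:bdd}.
\end{expl}

\subsection{Varieties of large volume}

Put $\epsilon_0=n-1-\frac1{3\sqrt n}$. Fix a rational number $\eta>0$, depending only on $n$, such that
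\begin{equation}\label{eq:eta}
2\eta+\frac{n-2}{\epsilon_0}<1,\qquad(1-3\eta)\epsilon_0>n-1-\frac1{3\sqrt{n-1}},
\end{equation}
and let $M(n)=(n/\eta)^n$.

In the next two lemmas, $X$ is rationally connected, $L=-K_X$, $\epsilon_m(L)\ge\epsilon_0$ and $\vol(L)>M(n)$. We fix $l\ge2$ and $s$ such that $|lL|$ separates $s$-jets at a general point and \eqref{eq:eta} holds with $s/l$ in place of $\epsilon_0$.

\begin{lem}\label{lem:pencil}
There is a pencil $\mathcal P$ on $X$ without fixed components and an effective $\bQ$-divisor $G$ such that $\eta L\sim_\bQ\mathcal P+G$.
\end{lem}

\begin{proof}
By counting sections, every smooth point $x$ admits an effective $G_x\sim_\bQ\eta L$ with $\mult_xG_x>n$. Fix one such divisor $G_{x_0}$, and write $L\sim_\bQ A+B$ with $A$ ample and $B\ge0$. Let $U$ be the open set of smooth points outside $\Supp(B+G_{x_0})$ at which $|lL|$ separates $s$-jets.

For $x\in U$, let $c<1$ be the log canonical threshold of $G_x$ at $x$. Let $W$ be a log canonical center of $cG_x$ through $x$. We claim that $W$ is a divisor.

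Suppose that $w=\dim W\le n-2$, and let $x'\in W\cap U$ be general. There is a divisor with center $x'$ and log discrepancy $w$ with respect to $cG_x$: on a log resolution, blow up a component of the fiber over $x'$ of a log canonical place with center $W$. Take a rational $\mu>n-2$ with $2\eta+\mu l/s<1$, and a rational $c'<c$ close to $c$. Lemma \ref{lem:isolated} gives $D\sim_\bQ\frac{\mu l}sL$ such that $x'$ is an isolated non-klt point of $c'G_x+D$. Put
\[\Delta=G_{x_0}+c'G_x+D+bB,\qquad b=1-\eta-c'\eta-\mu l/s>0.\]
Then $-(K_X+\Delta)\sim_\bQ bA$ is ample. But $\Nklt(X,\Delta)$ contains both $x_0$ and the isolated point $x'$, contrary to Lemma \ref{lem:nadel}(1).

Thus every $x\in U$ lies on a prime divisor $F_x\le G_x$. There are uncountably many such divisors, whereas the class group of a rationally connected variety is finitely generated. So two distinct ones are linearly equivalent, and they span the required pencil.
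\end{proof}

\begin{lem}\label{lem:rational}
The variety $X$ is rational.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:model} with $N=3G$, with $\cM_0=|lL|$ and $a_0=(1-3\eta)/l$, and with $\cM_i=\mathcal P$ and $a_i=\frac12$ for $1\le i\le6$.

We first show that $M_1\cap M_2=\emptyset$. Otherwise this intersection has a component of codimension two, because $X_1$ is $\bQ$-factorial. Generically along this component, the klt variety $X_1$ has a quotient singularity. On a local smooth cover, all six divisors $M_i$ contain its preimage. So $\frac12\sum_{i=1}^6M_i$ has multiplicity at least three in codimension two, contradicting the klt property. Hence the pencil defines a morphism $h:X_1\to\bP^1$.

Next, put $\Delta=T+B'+M_1+M_2+M_3$. Then $-(K_{X_1}+\Delta)$ is ample. If $T$ did not dominate $\bP^1$, the non-klt locus of $\Delta$ would lie in finitely many fibers of $h$ and contain three of them. This is impossible by Lemma \ref{lem:nadel}(1), so $T$ dominates $\bP^1$.

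Replace $h$ by its Stein factorization. Its base is still $\bP^1$, since $X$ is rationally connected. Let $V$ be the generic fiber and let $S$ be a component of $T|_V$. Then
\[\epsilon_m(-K_V-S)\ge a_0s>n-1-\frac1{3\sqrt{n-1}}.\]
By Theorem \ref{thm:log}, $V$ is rational over $\bC(\bP^1)$. So $X$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is rationally connected and $\vol(-K_X)>M(n)$, then $X$ is rational by Lemma \ref{lem:rational}. If $X$ is not rationally connected, Theorem \ref{thm:mrc} shows first that its rational quotient is a curve $C$, and then that $X$ is birational to $C\times\bP^{n-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bdd}]
By Theorem \ref{thm:main} we may assume $\vol(-K_X)\le M(n)$. A terminal modification has the same anticanonical sections \cite[\S3]{Z1}, so we may assume that $X$ is $\bQ$-factorial. Since $\epsilon_0>n/3$, two general points are isolated non-klt points of some $\Gamma\sim_\bQ-cK_X$ with $c<6$. Write $-(7-c)K_X$ as the sum of an ample divisor and an effective divisor avoiding the two points. Lemma \ref{lem:nadel}(2) then shows that $|-6K_X|$ separates them.

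Thus $|-6K_X|$ is birational and has bounded volume. This implies birational boundedness by \cite[Lemma 2.4.2]{HMX}.
\end{proof}

\section{Fano varieties with Seshadri constant $n$}\label{sec:two}

In this section $k$ is algebraically closed of arbitrary characteristic, and $X$ is a Fano variety of dimension $n\ge3$ with $((-K_X)^n)=n^n$ and $\epsilon(-K_X,x)=n$. Let $\sigma:Y\to X$ be the blow-up of $x$, with exceptional divisor $E\cong\bP^{n-1}$, and put
\[D=\sigma^*(-K_X)-nE=-(K_Y+E).\]
Then $D$ is nef and $(D^n)=0$, while $D|_E$ and $-K_Y=D+E$ are ample. In particular, $D$ is not numerically trivial on any surface in $Y$, since such a surface would meet $E$ in a curve.

\subsection{The conic fibration}

The first lemma adapts Step 1 of the proof of \cite[Theorem 1.6]{Z2}, allowing nonreduced general fibers.

\begin{lem}\label{lem:fibration}
There is a morphism $g:Y\to Z$ to a normal projective variety, with $g_*\cO_Y=\cO_Z$, whose fibers are one-dimensional and $D$-trivial. The restriction $\pi=g|_E$ is finite of degree two.
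\end{lem}

\begin{proof}
For large divisible $m$, Riemann--Roch gives
\[h^0(mD)\ge h^0(-mK_X)-\binom{mn+n-1}{n}=\frac{n^{n-1}m^{n-1}}{2(n-1)!}+O(m^{n-2}).\]
So some $|mD|$ has image of dimension $n-1$. Let $M$ be its free part on the normalized graph. Then $0\le(D\cdot M^{n-1})\le m^{n-1}(D^n)=0$. After Stein factorization and flattening, we obtain a flat family $Y_0\subseteq Y\times Z_0$ of connected $D$-trivial curves over a normal projective base, with $Y_0\to Y$ birational.

Let $Z_0\to Z$ be the Stein factorization of the morphism given by the Chow forms of this family \cite[\S5.4]{MFK}. Let $\Gamma\subseteq Y\times Z$ be the image of $Y_0$. The fibers of $\Gamma\to Z$ are the supports of the members of the family, and $\Gamma\to Y$ is birational.

If $\Gamma\to Y$ contracted a curve, a one-parameter subfamily with varying support would pass through a fixed point. On a fibered surface, a nef divisor that is trivial on the fibers and on one horizontal curve is numerically trivial, by the Hodge index theorem. Since the members of the family are connected, $D$ would then be numerically trivial on every component of the total space of this subfamily. It would therefore be trivial on a surface in $Y$, which is impossible. So $\Gamma\cong Y$, and this defines $g$.

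The map $\pi$ is finite because $D|_E$ is ample. The generic fiber of $g$ is a regular curve whose canonical divisor has degree $-\deg\pi<0$. It therefore has genus zero, and $\deg\pi=2$.
\end{proof}

Put $\cV=g_*\cO_Y(E)$ and $\cN=\pi_*\cO_E(-1)$. Let $w$ be the canonical section of $\cO_Y(E)$. For a big open subset $Z^\circ\subseteq Z$, we write $Y^\circ$ and $E^\circ$ for its preimages, which are again big. We shrink $Z^\circ$ freely; in particular, it is smooth, and $g$ and $\pi$ are flat over it.

\begin{lem}\label{lem:conic}
On a suitable $Z^\circ$ there is an exact sequence of vector bundles
\begin{equation}\label{eq:ext}
0\to\cO_Z\xrightarrow{\ w\ }\cV\to\cN\to0,
\end{equation}
and $Y^\circ\subseteq\bP(\cV)$ is a family of conics. Modulo $w$, its equation $q$ is the equation $q_0$ of $E^\circ\subseteq\bP(\cN)$. The base change $W=Y^\circ\times_{Z^\circ}E^\circ$ is integral.
\end{lem}

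\begin{proof}
Let $F$ be the fiber over a point of codimension one. It is a principal divisor on a normal two-dimensional scheme, so it is Cohen--Macaulay with $\omega_F=\cO(K_Y)/\cO(K_Y-F)$. Each component has positive integral degree against the Cartier divisor $E$, and $(E\cdot F)=2$. So either $F$ is reduced, or $F=2C$ with $C$ integral.

Suppose that $\omega_F$ has a nonzero section. Then for some component $C$ and some $i\in\{0,1\}$, it is a section of $\cO(K_Y-iC)/\cO(K_Y-F)$ that generates at the generic point of $C$. Here $i=1$ occurs only when $F=2C$. A sufficiently divisible power is a nonzero section of the line bundle $\cO(m(K_Y-iC))|_C$. But this bundle has degree $-m(E\cdot C)<0$. Hence $H^1(F,\cO_F)=0$ by duality.

We may thus assume $R^1g_*\cO_Y=0$ on $Z^\circ$. Since $\pi$ is finite, $R^1g_*\cO_Y(jE)=0$ there for all $j\ge0$. This gives \eqref{eq:ext}, and also
\[\Bigl(\bigoplus_{j\ge0}g_*\cO_Y(jE)\Bigr)\Big/(w)=\cO_Z\oplus\bigoplus_{j\ge1}\pi_*\cO_E(-j)=\Sym\cN/(q_0).\]
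Lifting generators and the relation shows that $\bigoplus_jg_*\cO_Y(jE)=\Sym\cV/(q)$. Since $E$ is $g$-ample, this is the asserted embedding.

Finally, $k(Z)$ is algebraically closed in $k(Y)$. So the quadratic polynomial defining $k(E)$ stays irreducible over $k(Y)$. As $W$ is finite and flat over $Y^\circ$, it is integral.
\end{proof}

\subsection{The double section}

\begin{lem}\label{lem:cover}
One of the following holds.
\begin{enumerate}
\item[(a)] $Z=\bP(1^{n-1},2)$ and $\pi$ is given by $(y,t)\mapsto(y,z)$, where $z=t^2+\lambda(y)t$ for a linear form $\lambda$, possibly zero.
\item[(b)] $Z=E/G$, where $G\in\{\bZ/2,\mu_2,\alpha_2\}$ acts linearly and freely in codimension one.
\end{enumerate}
\end{lem}

\begin{proof}
If $\pi$ is separable, it is the quotient by a linear involution. We are in case (a) if the involution fixes a hyperplane pointwise, and in case (b) otherwise.

Suppose that $\pi$ is inseparable, so that the characteristic is two. Then $\pi$ is the quotient by a saturated subsheaf $\cO_E(-e)\subseteq T_E$ closed under squaring, with $e\ge-1$. If $e=-1$, the subsheaf is generated by $\partial/\partial t$ in suitable homogeneous coordinates, and we are in case (a). If $e=0$, it is generated by a vector field $\xi$ with $\xi^2=0$ or $\xi^2=\xi$. A matrix representing $\xi$ satisfies the same equation after adding a suitable scalar. We are then in case (b), with $G=\alpha_2$ or $\mu_2$.

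It remains to exclude $e\ge1$. We work on $E^\circ$. The kernel of $\pi^*\cN\to\cO_E(-1)$ is
\[\cU=\Omega_{E/Z}(-1)\cong\cO_E(e-1).\]
Since $E^\circ\times_{Z^\circ}E^\circ$ is the doubled diagonal, the equation $q_0$ spans $\cU^{2}$. Let $\cV'\subseteq\pi^*\cV$ be the preimage of $\cU$. The equation of $W$ is a map
\[\cU^2\longrightarrow\Sym^2\cV'+w\cdot\pi^*\cV.\]
The quotient of the target by $\Sym^2\cV'$ is $\cO_E(-1)$, which receives no nonzero map from $\cU^2=\cO_E(2e-2)$. So $q$ lies in $\Sym^2\cV'$, and locally it reads $u^2+auw+bw^2$.

Setting $w=1$ defines an algebra $\mathcal A$ of rank two on $E^\circ$ with $\mathcal A/\cO_E=\cU$. It is a sheaf of domains, because $W$ is integral. The coefficient $a$ is a global section of $\cU^{-1}$. If $a\ne0$, then $e=1$ and $\mathcal A$ is a connected \'etale double cover of $E^\circ$. This is impossible, since $E^\circ$ is a big open subset of $\bP^{n-1}$. If $a=0$, then $\mathcal A\subseteq\cO_E^{1/2}$, so $\cU$ embeds in $\cO_E^{1/2}/\cO_E$. The latter is a sum of line bundles of negative degree, whereas $\deg\cU\ge0$. This is again impossible.
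\end{proof}

\begin{lem}\label{lem:split}
In case (a), the sequence \eqref{eq:ext} splits. In case (b), its pullback to $E^\circ$ splits.
\end{lem}

\begin{proof}
We first show that $g^*\cN$, restricted to the smooth part of $Y^\circ$, extends to a vector bundle $\cG$ on the whole smooth locus of $Y$.

In case (a) we have $\cN=\cO_Z(-1)\oplus\cO_Z(-2)$, and line bundles extend. In case (b), we may assume that $E^\circ\to Z^\circ$ is a $G$-torsor. Then $\cO_E(-1)$ descends to a line bundle $\mathcal L$ on $Z^\circ$, and $\cN=\mathcal L\otimes\pi_*\cO_E$. Torsors under finite flat group schemes on a regular scheme extend across subsets of codimension two \cite{MB}. Applying this to $W\to Y^\circ$ gives the extension. In this case $\pi^*\cN=\cO_E(-1)^{\oplus2}$ on $E^\circ$.

In both cases $\cG|_E$ is a sum of line bundles, since this holds on $E^\circ$. The evaluation map extends to a map $\cG\to\cO_E(E)$. As $n\ge3$, we have $H^1(E,\cG^\vee|_E)=0$, so this map lifts through the sequence
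\[0\to\cO_E\to\cO_{2E}(E)\to\cO_E(E)\to0.\]
By adjunction, the direct image of this sequence splits on $Z^\circ$. That direct image is the pushout of \eqref{eq:ext} along $\cO_Z\to\pi_*\cO_E$. So the class of \eqref{eq:ext} vanishes in
\[H^1(Z^\circ,\cN^\vee\otimes\pi_*\cO_E)=H^1(E^\circ,\pi^*\cN^\vee).\]
This is the assertion in case (b). In case (a), $\cO_Z$ is a direct summand of $\pi_*\cO_E$, so the class itself vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

We use that two Fano varieties with isomorphic big open subsets are isomorphic, as they have the same anticanonical ring. When considering very general points we enlarge $k$ if necessary. By semicontinuity and the volume bound, $-K_X$ has Seshadri constant $n$ at such points.

\medskip
\emph{Case} (a). By Lemma \ref{lem:split}, $Y^\circ\setminus E$ is a hypersurface in the total space of $\cO_Z(1)\oplus\cO_Z(2)$ over $Z^\circ$. In fiber coordinates $u,v$ its equation is
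\[v^2+\lambda(y)uv-zu^2+a_2(y,z)v+a_3(y,z)u+a_4(y,z)=0,\]
where $a_i$ is weighted homogeneous of degree $i$. This defines a quartic $X'\subseteq\bP(1^n,2,2)$. The projection $X'\dashrightarrow Z$ is undefined at a single point and has fibers of dimension one. So $Y^\circ\setminus E$ is a big open subset of both $X$ and $X'$. Since $X'$ is Cohen--Macaulay, it is normal, and $-K_{X'}=\cO(n)$. Hence $X\cong X'$.

The general fibers of the projection to $\bP^{n-1}$ are conics of degree one with respect to $H=\cO(1)$. A line contained in such a conic would have $H$-degree $\frac12$, whereas $H$ has Seshadri constant one at a very general point. So the general conic is smooth, and $X$ is of type (1).

\medskip
\emph{Case} (b). By Lemma \ref{lem:split}, $W\setminus\{w=0\}$ is a hypersurface in the total space of $\cO_E(1)^{\oplus2}$ over $E^\circ$. Its equation is
\[q_0(u,v)+\ell_1u+\ell_2v+f=0.\]
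Here $q_0$ is a nonzero constant binary form, the $\ell_i$ are linear forms on $E$, and $f$ is a quadratic form on $E$. This defines a quadric $Q\subseteq\bP^{n+1}$, in which $Q^\circ=W\setminus\{w=0\}$ is a big open subset. So $Q$ is an integral quadric, and hence normal.

The line bundle $\cO_Q(1)|_{Q^\circ}$ is pulled back from $E$, so it is $G$-linearized. The action of $G$ on $Q^\circ$ therefore extends linearly to $Q$. The map $Q^\circ\to Y^\circ\setminus E$ is a $G$-torsor, so the canonical class of $Q/G$ pulls back to that of $Q$. Thus $Q/G$ is Fano, and $X\cong Q/G$.

Let $E_Q$ be the exceptional divisor of the blow-up of $Q$ along a very general orbit. The Seshadri condition says that $\cO_Q(1)-E_Q$ is nef. If the line spanned by the orbit lay in $Q$, this divisor would have degree $-1$ on its strict transform. So $X$ is of type (2).

\medskip
\emph{The converse.} For type (1) we have $-K_X=nH$ and $(H^n)=1$. The only curve in the base locus of the sections of $H$ vanishing at a general point $x$ is the conic through $x$. It is integral, smooth at $x$, and of degree one. So $\sigma^*H-E$ is nef, and $\epsilon(-K_X,x)=n$.

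For type (2), $-K_X$ pulls back to $\cO_Q(n)$, so $((-K_X)^n)=n^n$. A general orbit is the scheme-theoretic intersection of $Q$ with a line, and is therefore cut out by linear forms. So $\cO_Q(1)-E_Q$ is nef, and again $\epsilon(-K_X,x)=n$.\qed

\begin{expl}\label{ex:wild}
Let $k$ have characteristic two, let $n\ge4$, and put $c=\lfloor n/2\rfloor+1\ge3$. Let $Q\subseteq\bP^{n+1}$ be the smooth quadric $\sum_{i=1}^cx_iy_i=0$ if $n$ is even, and $\sum_{i=1}^cx_iy_i=z^2$ if $n$ is odd. Let $G=\bZ/2$ exchange $x_i$ and $y_i$ for all $i$.

The bilinear form of $Q$ takes the value $\sum(x_i^2+y_i^2)$ on the two points of an orbit, and this is nonzero in general. So $X=Q/G$ is of type (2). The fixed locus is nonempty of codimension $c$ in $Q$. At its generic point, the ring of invariants has dimension $c$ and depth two, by Fogarty's theorem on wild cyclic quotients \cite{Fog}. Thus $X$ is not Cohen--Macaulay, and in particular not globally $F$-regular.
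\end{expl}

\end{document}
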